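\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\injdim}{inj.dim}
\newcommand{\lxr}{\longrightarrow}
\newcommand{\lperp}[1]{{}^{\perp}{#1}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Weakly Gorenstein algebras via change of rings]
{Weakly Gorenstein tensor algebras and Morita algebras\\ via change of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
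An Artin algebra is left weakly Gorenstein exactly when every complex of
finitely generated projective left modules which is exact in high degrees, and
whose dual is acyclic, is itself acyclic. Such complexes survive a change of
rings of finite projective dimension. From these two facts we obtain short,
self-contained proofs of the theorems of Gao, Zhang and Zhu on the weakly
Gorensteinness of tensor algebras $A\otimes B$ with $\gldim B<\infty$, and of a
class of Morita algebras. No description of the Gorenstein-projective modules
over these algebras is needed.
\end{abstract}

\maketitle

\section{\bf Introduction}

When an algebra is built from smaller ones, one would like to know whether it
inherits the property of being left weakly Gorenstein. N. Gao, P. Zhang and
S. Zhu \cite{GZZ} have settled this for tensor algebras with one factor of finite
global dimension, and for a class of Morita algebras. They treat the two classes
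separately, and in each case they compare a description of the
semi-Gorenstein-projective modules with a description of the
Gorenstein-projective ones.

The purpose of this paper is to prove both theorems in full by one elementary
method. Weakly Gorensteinness says that certain complexes of projective modules
are acyclic, and the acyclicity of a complex does not depend on the ring acting
on it. So it is enough to carry these complexes from one algebra to the other.
After two short lemmas, each of the two equivalences takes two paragraphs.

\subsection{Left weakly Gorenstein algebras}

Algebras are non-zero Artin algebras. Modules are finitely generated, and are
left modules unless another side is indicated. For an algebra $R$ write
$(-)^*=\Hom_R(-,R)$. For a complex
\[
P:\quad \cdots\lxr P_1\stackrel{d_1}\lxr P_0\stackrel{d_0}\lxr P_{-1}\lxr\cdots
\]
put $C(P)=\Coker d_1$. Then $H_0(P)$ is a submodule of $C(P)$, namely the kernel
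of the map $C(P)\to P_{-1}$ induced by $d_0$.

A module is {\it Gorenstein-projective} \cite{EJ} if it is isomorphic to $C(P)$
for a complex $P$ of projective modules such that $P$ and $P^*$ are both acyclic.
A module $X$ is {\it semi-Gorenstein-projective} if $\Ext^i_R(X,R)$ vanishes for
every $i\ge1$; these modules form the class $\lperp R$. C. M. Ringel and P. Zhang
\cite{RZ1} call $R$ {\it left weakly Gorenstein} if all the modules in $\lperp R$
are Gorenstein-projective. They show that it suffices for all of them to embed in
projective modules (\cite[Theorem 1.2]{RZ1}).

Our criterion, Lemma \ref{criterion}, is a version of their result for complexes.
Complexes of projective modules with acyclic dual also appear in \cite{RZ2},
where the splicing construction used below is applied to modules $X$ with $X$ and
$X^*$ both semi-Gorenstein-projective. Lemma \ref{change} is the usual argument
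for complete projective resolutions (compare \cite[Proposition 1.3]{Z1}). Thus we
claim no novelty for these lemmas; our contribution is that they suffice. For
other recent criteria see S. Dey, J. Liu and X.-S. Lu \cite{DLL}, and Z. Zhao
\cite{Zha}, who also transfers torsionfreeness along exact adjoint pairs.

\subsection{Weakly Gorensteinness of tensor algebras}

Let $A$ and $B$ be finite-dimensional algebras over a field $k$, and
$\Lambda=A\otimes B$, where $\otimes=\otimes_k$. The {\it monomorphism category}
$\Mon(B,\lperp A)$ of \cite{HLXZ} consists of the $\Lambda$-modules $Z$ which are
projective over $B$, and for which the $A$-module
$(A\otimes Y)\otimes_\Lambda Z\cong Y\otimes_BZ$ lies in $\lperp A$ for every
right $B$-module $Y$. The first result is \cite[Theorem 1.2]{GZZ}.

\begin{thm}\label{introtensor} {\rm (Theorem \ref{tensor})} \
Suppose that $\gldim B<\infty$.

$(1)$ \ The algebra $\Lambda$ is left weakly Gorenstein exactly when $A$ is.

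$(2)$ \ In this case $\lperp\Lambda=\Mon(B,\lperp A)$.

$(3)$ \ For non-semisimple $B$, the equality $\lperp\Lambda=\Mon(B,\lperp A)$
forces $A$ to be left weakly Gorenstein.
\end{thm}

Part (1) goes back to \cite[Theorem 1.3(2)]{Z2} when $B$ is the path algebra of
an acyclic quiver, and to \cite{LZ} when $B$ is a monomial quotient of such an
algebra. The proof of (1) in \cite{GZZ} combines the description of the
Gorenstein-projective $\Lambda$-modules in \cite[Theorem 4.5]{HLXZ} with
\cite[Theorem 1.1]{Z2}, a descent along syzygies, and a study of torsionless
tensor products. Here (1) follows by inducing and restricting a complex along
$A\to\Lambda$. The argument needs only $\injdim B_B<\infty$ (Remark
\ref{remtensor}).

\subsection{Weakly Gorensteinness of Morita algebras}

Now let $\Lambda=\mat ANMB$ be a Morita ring which is an Artin algebra, with
bimodules ${}_AN_B$ and ${}_BM_A$. As in \cite{GZZ}, we impose the hypothesis
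\begin{equation}\label{hyp}
M\otimes_AN=0=N\otimes_BM,\qquad
{}_BM,\ M_A,\ {}_AN,\ N_B\ \text{ are projective.}\tag{H}
\end{equation}
A $\Lambda$-module is a quadruple $(X,Y,f,g)$, consisting of an $A$-module $X$, a
$B$-module $Y$, and the action maps $f:M\otimes_AX\to Y$ and $g:N\otimes_BY\to X$.
The next two results are \cite[Theorems 1.3 and 1.6]{GZZ}.

\begin{thm}\label{introsemi} {\rm (Theorem \ref{semi})} \
Under \eqref{hyp}, a module $(X,Y,f,g)$ lies in $\lperp\Lambda$ exactly when
$\Ext^i_A(g,A)$ and $\Ext^i_B(f,B)$ are surjective for $i=0$ and bijective for
all $i\ge1$.
\end{thm}

\begin{thm}\label{intromorita} {\rm (Theorem \ref{morita})} \
Under \eqref{hyp}, the algebra $\Lambda$ is left weakly Gorenstein exactly when
both $A$ and $B$ are.
\end{thm}

In \cite{GZZ}, Theorem \ref{intromorita} is deduced from Theorem \ref{introsemi},
whose proof fills Section 4 there, from the description of the
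Gorenstein-projective $\Lambda$-modules in \cite[Theorem 3.10]{GP} and
\cite[Proposition 3.14]{GX}, and from an injectivity criterion
(\cite[Theorem 1.5]{GZZ}). Our proof uses none of these three ingredients. We
include Theorem \ref{introsemi} because it too has a short proof, from a single
long exact sequence.

\subsection{The organization}

Section 2 contains the two lemmas on complexes. Theorems \ref{introtensor},
\ref{introsemi} and \ref{intromorita} are proved in Sections 3, 4 and 5,
respectively. The proofs use only basic homological algebra, including, for
Theorem \ref{introtensor}(3), the K\"unneth formula for complexes of vector
spaces. No proof depends on a result of the cited papers.

\section{\bf Test complexes}

\subsection{A criterion for left weakly Gorenstein algebras}

\begin{defn}
A {\it test complex} over $R$ is a complex $P$ of finitely generated projective
left $R$-modules, possibly unbounded on both sides, such that $H_i(P)=0$ for
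$i\gg0$ and $P^*$ is acyclic. It is {\it normalized} if $H_i(P)=0$ for all $i>0$.
\end{defn}

A test complex which is not acyclic has a highest non-zero homology module.
Hence, after a shift, it is normalized with $H_0(P)\ne0$.

\begin{lem}\label{criterion}
$(1)$ \ A module lies in $\lperp R$ if and only if it is isomorphic to $C(P)$ for
a normalized test complex $P$.

$(2)$ \ $R$ is left weakly Gorenstein if and only if every test complex over $R$
is acyclic.
\end{lem}

\begin{proof}
(1) \ If $P$ is a normalized test complex, then $P_{\ge0}$ is a projective
resolution of $C(P)$, so $\Ext^i_R(C(P),R)=H^i(P^*)=0$ for $i\ge1$. Conversely,
let $X\in\lperp R$, and take projective resolutions $F\to X$ and $G\to X^*$.
Since $0\to X^*\to F_0^*\to F_1^*\to\cdots$ is exact, splicing gives an acyclic
complex
\[
\cdots\lxr G_1\lxr G_0\lxr F_0^*\lxr F_1^*\lxr\cdots
\]
of projective right modules. Projective modules are reflexive, so the dual of
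this complex is a normalized test complex $P$ with $P_{\ge0}\cong F$.

(2) \ The ``if'' part follows from (1). For the converse, suppose that $P$ is a
normalized test complex with $H_0(P)\ne0$. The exactness of $P^*$ at $P_0^*$ says
that every map $C(P)\to R$ factors through $C(P)\to P_{-1}$, and hence vanishes
on $H_0(P)$. So $C(P)$ does not embed in a projective module. Thus it is not
Gorenstein-projective, although it lies in $\lperp R$ by (1).
\end{proof}

\subsection{Change of rings}

\begin{lem}\label{change}
Let $P$ be a test complex over $R$.

$(1)$ \ If $\pd{}_RU<\infty$, then $\Hom_R(P,U)$ is acyclic.

$(2)$ \ If $\pd V_R<\infty$, then $H_i(V\otimes_RP)=0$ for $i\gg0$.

$(3)$ \ If $R\to S$ is an algebra homomorphism with $\pd{}_RS<\infty$ and
$\pd S_R<\infty$, then $S\otimes_RP$ is a test complex over $S$.
\end{lem}

\begin{proof}
By definition (1) and (2) hold for $U=R$ and $V=R$, hence for projective $U$ and
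$V$. As the terms of $P$ are projective, $\Hom_R(P,-)$ and $-\otimes_RP$ take
short exact sequences of modules to short exact sequences of complexes. So (1)
and (2) follow from the long exact homology sequence, by induction on the
projective dimension. They imply (3), since
$\Hom_S(S\otimes_RP,S)\cong\Hom_R(P,S)$.
\end{proof}

\section{\bf Weakly Gorensteinness of tensor algebras}

In this section $\Lambda=A\otimes B$ for finite-dimensional $k$-algebras $A$ and
$B$, and $D=\Hom_k(-,k)$. Since $\Lambda$ is free on either side over $A$ and
over $B$, a projective $\Lambda$-module is projective over $A$ and over $B$. For
a right $B$-module $Y$, adjunction gives isomorphisms
\begin{equation}\label{adj}
\Hom_A(Y\otimes_BZ,A)\cong\Hom_\Lambda(Z,\Hom_k(Y,A))
\cong\Hom_\Lambda(Z,A\otimes DY),
\end{equation}
natural in the $\Lambda$-module $Z$. If $\gldim B<\infty$, then
\begin{equation}\label{finite}
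\pd{}_\Lambda(A\otimes DY)<\infty,
\end{equation}
as one sees by applying $A\otimes-$ to a finite projective resolution of $DY$.

\begin{thm}\label{tensor}
Suppose that $\gldim B=d<\infty$.

$(1)$ \ The algebra $\Lambda$ is left weakly Gorenstein exactly when $A$ is.

$(2)$ \ In this case $\lperp\Lambda=\Mon(B,\lperp A)$.

$(3)$ \ For non-semisimple $B$, the equality $\lperp\Lambda=\Mon(B,\lperp A)$
forces $A$ to be left weakly Gorenstein.
\end{thm}

\begin{proof}
(1) \ We use Lemma \ref{criterion}(2). Let $A$ be left weakly Gorenstein, and $P$
a test complex over $\Lambda$. By \eqref{adj} with $Y=B$ one has
$\Hom_A(P,A)\cong\Hom_\Lambda(P,A\otimes DB)$, which is acyclic by \eqref{finite}
and Lemma \ref{change}(1). So $P$ is also a test complex over $A$, and hence it
is acyclic.

Let $\Lambda$ be left weakly Gorenstein, and $P$ a test complex over $A$. By
Lemma \ref{change}(3), $\Lambda\otimes_AP\cong P\otimes B$ is a test complex over
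$\Lambda$. Hence it is acyclic, and so is $P$.

(2) \ Let $Z$ be a $\Lambda$-module which is projective over $B$, and $F\to Z$ a
projective resolution over $\Lambda$. This resolution splits over $B$, so
$Y\otimes_BF$ is a resolution of $Y\otimes_BZ$ for every right $B$-module $Y$.
Its terms are projective over $A$, because $Y\otimes_B\Lambda\cong A\otimes Y$.
Thus \eqref{adj} gives
\begin{equation}\label{ext}
\Ext^i_A(Y\otimes_BZ,A)\cong\Ext^i_\Lambda(Z,A\otimes DY),\qquad i\ge0.
\end{equation}
Taking $Y=DB$ one gets $\Mon(B,\lperp A)\subseteq\lperp\Lambda$.

Conversely, let $Z\in\lperp\Lambda$. As $\Lambda$ is left weakly Gorenstein,
$Z\cong C(P)$ for an acyclic test complex $P$. The terms of $P$ are projective
over $B$, so ${}_BZ$ is a $d$-th syzygy, and hence projective. Therefore
\eqref{ext} applies. For $i\ge1$ its right hand side is
$H^i\Hom_\Lambda(P,A\otimes DY)$, which vanishes by \eqref{finite} and Lemma
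\ref{change}(1). So $Z\in\Mon(B,\lperp A)$.

(3) \ Suppose that $d\ge1$ and that $A$ is not left weakly Gorenstein. It
suffices to find a module in $\lperp\Lambda$ which is not projective over $B$. By
Lemma \ref{criterion}(2) there is a normalized test complex $P$ over $A$ with
$H_0(P)\ne0$. Choose a $B$-module $W$ with $\pd W=d$, and a projective resolution
$Q\to W$ of length $d$. Note that $W$ does not embed in a projective $B$-module,
since the quotient would have projective dimension $d+1$.

As $Q$ is bounded, the total complex $T=P\otimes Q$ consists of finitely
generated projective $\Lambda$-modules, and the canonical map
$\Hom_A(P,A)\otimes\Hom_B(Q,B)\to\Hom_\Lambda(T,\Lambda)$ is an isomorphism (by
additivity one checks this on the modules $A$ and $B$). By the K\"unneth formula
over $k$, the complex $\Hom_\Lambda(T,\Lambda)$ is acyclic and
$H_i(T)\cong H_i(P)\otimes W$ as $\Lambda$-modules. So $T$ is a normalized test
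complex, and $C(T)\in\lperp\Lambda$ by Lemma \ref{criterion}(1). But $C(T)$
contains $H_0(T)\cong H_0(P)\otimes W$, which as a $B$-module is a non-zero
direct sum of copies of $W$. Hence $C(T)$ is not projective over $B$.
\end{proof}

\begin{rem}\label{remtensor}
(1) \ The proof of Theorem \ref{tensor}(1) uses \eqref{finite} only for $Y=B$. So
this part holds whenever $\injdim B_B<\infty$, in particular for every Gorenstein
algebra $B$. We do not settle the question in \cite[Remark 3.7]{GZZ}, whether the
tensor product of two arbitrary left weakly Gorenstein algebras is left weakly
Gorenstein.

(2) \ The isomorphism \eqref{ext} is a case of \cite[Lemma 3.5]{HLXZ}, and we use
it as in \cite[Lemma 3.5]{GZZ}. For $d=1$, the module $C(T)$ is essentially the
pushout constructed in the proof of \cite[Theorem 3.6(3)]{GZZ}. Viewing it inside
$P\otimes Q$ replaces the two $\Ext$ computations made there.
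\end{rem}

\section{\bf Semi-Gorenstein-projective modules over Morita algebras}

In this section and the next, $\Lambda=\mat ANMB$ satisfies \eqref{hyp}.

\subsection{The off-diagonal ideal}

We regard $\Lambda$ as a trivial extension, a standard point of view (see
\cite{FGR}). Put
\[
\Gamma=\mat A00B=A\times B,\qquad I=\mat0NM0,
\]
so that $\Lambda=\Gamma\oplus I$ as $\Gamma$-bimodules. Then \eqref{hyp} says
that $I\otimes_\Gamma I=0$ and that ${}_\Gamma I$ and $I_\Gamma$ are projective.
In particular $I$ is an ideal with $I^2=0$, and $\Gamma=\Lambda/I$ is a
$\Lambda$-bimodule.

\begin{lem}\label{ideal}
$(1)$ \ On either side, $\Lambda$ is projective over $\Gamma$, the ideal $I$ is
projective over $\Lambda$, and $\Gamma$ has projective dimension at most $1$ over
$\Lambda$.

$(2)$ \ For a complex $P$ of projective $\Lambda$-modules, multiplication and
projection give isomorphisms $IP\cong I\otimes_\Gamma P\cong I\otimes_\Gamma(P/IP)$.
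\end{lem}

\begin{proof}
The first claim follows from $\Lambda=\Gamma\oplus I$. Since
$I\otimes_\Gamma I=0$, multiplication gives isomorphisms
$\Lambda\otimes_\Gamma I\cong I$ and $I\otimes_\Gamma\Lambda\cong I$ of left and
right $\Lambda$-modules, respectively. This proves the rest of (1). It also shows
that the two natural maps in (2) are bijective for the module $\Lambda$, and
hence for every projective module.
\end{proof}

\subsection{Semi-Gorenstein-projective modules}

The following result is not needed in Section 5.

\begin{thm}\label{semi}
A module $Z=(X,Y,f,g)$ lies in $\lperp\Lambda$ exactly when $\Ext^i_A(g,A)$ and
$\Ext^i_B(f,B)$ are surjective for $i=0$ and bijective for all $i\ge1$.
\end{thm}

\begin{proof}
The multiplication $\mu:I\otimes_\Gamma Z\to Z$ is the $\Gamma$-map with
components $g$ and $f$. So $\mu^i=\Ext^i_\Gamma(\mu,\Gamma)$ is the direct sum of
$\Ext^i_A(g,A)$ and $\Ext^i_B(f,B)$. Take a projective resolution $F\to Z$ over
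$\Lambda$. By Lemma \ref{ideal},
\[
0\lxr I\otimes_\Gamma F\lxr F\lxr F/IF\lxr0
\]
is an exact sequence of complexes of projective $\Gamma$-modules. Since
$I_\Gamma$ is projective, $I\otimes_\Gamma F$ resolves $I\otimes_\Gamma Z$, and
the first map lifts $\mu$. Applying $\Hom_\Gamma(-,\Gamma)$, and using
$\Hom_\Gamma(F/IF,\Gamma)=\Hom_\Lambda(F,\Gamma)$, one gets the exact sequence
\[
\cdots\to\Ext^i_\Lambda(Z,\Gamma)\to\Ext^i_\Gamma(Z,\Gamma)
\stackrel{\mu^i}\lxr\Ext^i_\Gamma(I\otimes_\Gamma Z,\Gamma)
\to\Ext^{i+1}_\Lambda(Z,\Gamma)\to\cdots.
\]
Hence the conditions on $f$ and $g$ are equivalent to
$\Ext^{\ge1}_\Lambda(Z,\Gamma)=0$.

It remains to compare this with $\Ext^{\ge1}_\Lambda(Z,\Lambda)=0$. The left
$\Lambda$-module $I$ is projective over $\Lambda$ and over $\Lambda/I=\Gamma$, so
it is a direct summand both of some $\Lambda^n$ and of some $\Gamma^n$. Thus
either vanishing condition implies $\Ext^{\ge1}_\Lambda(Z,I)=0$. The exact
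sequence $0\to I\to\Lambda\to\Gamma\to0$ then gives the other one.
\end{proof}

\section{\bf Weakly Gorensteinness of Morita algebras}

\subsection{Reduction to the diagonal}

\begin{thm}\label{morita}
The algebra $\Lambda$ is left weakly Gorenstein exactly when both $A$ and $B$ are.
\end{thm}

\begin{proof}
A test complex over $\Gamma=A\times B$ is a pair of test complexes, one over $A$
and one over $B$. So by Lemma \ref{criterion}(2) we have to show that all the
test complexes over $\Lambda$ are acyclic if and only if all those over $\Gamma$
are. By Lemma \ref{ideal}(1), we may apply Lemma \ref{change}(3) both to the
projection $\Lambda\to\Gamma$ and to the inclusion $\Gamma\to\Lambda$.

Suppose that the test complexes over $\Gamma$ are acyclic, and let $P$ be one
over $\Lambda$. Then $P/IP=\Gamma\otimes_\Lambda P$ is a test complex over
$\Gamma$, and hence acyclic. As $I_\Gamma$ is projective,
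$IP\cong I\otimes_\Gamma(P/IP)$ is acyclic too. Therefore $P$ is acyclic.
Conversely, suppose that the test complexes over $\Lambda$ are acyclic, and let
$P$ be one over $\Gamma$. Then $\Lambda\otimes_\Gamma P=P\oplus(I\otimes_\Gamma P)$
is a test complex over $\Lambda$. Hence it is acyclic, and so is $P$.
\end{proof}

\subsection{Application to triangular matrix algebras}

We recover \cite[Corollary 1.7(3)]{GZZ}.

\begin{cor}
For an Artin algebra $A$ and $n\ge 1$, the algebra $T_n(A)$ of upper triangular
$n\times n$ matrices over $A$ is left weakly Gorenstein exactly when $A$ is.
\end{cor}

\begin{proof}
For $n\ge2$ write $T_n(A)=\mat{T_{n-1}(A)}N0A$. The bimodule $N=A^{n-1}$ is free
as a right $A$-module, and as a left module it is the last column of
$T_{n-1}(A)$, which is projective. So \eqref{hyp} holds, and the assertion
follows from Theorem \ref{morita} by induction on $n$.
\end{proof}

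\end{document}
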